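\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\renewcommand{\phi}{\varphi}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hb}{\widehat{\beta}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ov}{\overline}
\newcommand{\pt}{\partial_t}
\newcommand{\pn}{\partial_{\mathbf n}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}

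\begin{document}

\begin{center}
{\Large\bf Well-posedness and nonuniqueness for a tumor growth model\\[2mm]
of Caginalp type with general potentials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We study the nonisothermal Cahn--Hilliard tumor model of Cavalleri, Colli and Rocca with no growth or smoothness condition on the convex part of the potential. Weak solutions exist until a pure phase fills the domain, and they are global if the mass source vanishes at the finite endpoints of the domain of the potential. With viscosity, they are unique for every such potential. Without viscosity, they are unique and Lipschitz stable unless the phase variable becomes spatially constant at a value near which the potential is not $C^{1,1}$. This exception cannot be removed. In three dimensions we construct $C^\infty$ data with two different weak solutions, both for the double obstacle potential and, for each $\alpha<1$, for a potential of class $C^{1,\alpha}$.

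\vskip3mm
\noindent{\bf Key words:} Cahn--Hilliard equation, mass source, singular potential, well-posedness, nonuniqueness, tumor growth.

\vskip3mm
\noindent{\bf AMS (MOS) Subject Classification:} 35A02, 35D30, 35K35, 35K86, 35Q92, 92C50.
\end{abstract}

\section{Introduction}

Heating a tumor damages its cells and changes the way in which nutrients and drugs reach it. A model of such a treatment should determine the evolution of the tissue from its initial state and from the supply of heat and nutrient. It should also keep the volume fractions in their physical range, which in a phase-field description is done by a singular potential. We examine how far these two requirements are compatible in the hyperthermia model of Cavalleri, Colli and Rocca \cite{CCR25}.

\medskip
\noindent\textbf{The PDE system.} Let $\Omega\subset\RR^d$, $d=2,3$, be a bounded domain and let $Q=\Omega\times(0,T)$. The temperature $\theta$, the phase variable $\phi$, the chemical potential $\mu$ and the nutrient $\sigma$ solve
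\begin{subequations}\label{sys}
\begin{align}
&\pt(\theta+\ell\phi)-\Delta\theta=u,\label{sys1}\\
&\pt\phi-\Delta\mu=(\lambda_P\sigma-\lambda_A-\lambda_E\theta)h(\phi),\label{sys2}\\
&\mu=\tau\pt\phi-\Delta\phi+\xi+\pi(\phi)-\chi\sigma-\Lambda\theta,\qquad \xi\in\beta(\phi),\label{sys3}\\
&\pt\sigma-\Delta(\sigma-\chi\phi)=-\lambda_C\sigma h(\phi)+\lambda_B(\sigma_B-\sigma)-\lambda_D\sigma k(\theta)\label{sys4}
\end{align}
\end{subequations}
in $Q$, together with
\begin{equation}\label{bc}
\pn\theta=\pn\phi=\pn\mu=\pn\sigma=0\ \text{ on }\partial\Omega\times(0,T),\qquad
(\theta,\phi,\sigma)(0)=(\theta_0,\phi_0,\sigma_0).
\end{equation}
The values $\phi=1$ and $\phi=-1$ stand for tumor and healthy tissue. The functions $u$ and $\sigma_B$ are the heat and nutrient supplies, and $\tau\ge0$ is a viscosity. The graph $\beta=\partial\hb$ comes from the convex part of the potential and $\pi$ from the remaining part.

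In \cite[Theorem~3.5]{CCR25}, weak solutions are obtained when
\begin{equation}\label{old}
\hb\in C^2(\RR),\qquad |\beta|\le C(1+\hb).
\end{equation}
This allows at most exponential growth and rules out the logarithmic and double obstacle potentials. Uniqueness is proved there for strong solutions, with $\phi_0\in H^3(\Omega)$ and $\theta_0\in H^1(\Omega)\cap L^\infty(\Omega)$. The same restrictions are in force in the subsequent work on optimal control \cite{CCR26}.

The obstruction is already present in isothermal models. Since the mass is not conserved, two solutions have different means, and the usual $H^{-1}$ estimate contains the product of this difference with the difference of the means of $\mu$. Garcke and Lam prove well-posedness under growth restrictions \cite{GL17a}, and treat singular potentials under Dirichlet conditions \cite{GL17b}. For singular potentials with mass sources and no-flux conditions we refer to \cite{FLRS18,Lam22}. Grasselli, Scarpa and Signori \cite{GSS24} construct solutions issuing from a pure phase, for potentials of logarithmic type and sources that push the mean away from that phase. They prove uniqueness when the source is affine in $\phi$ with given coefficients, and leave more general sources open.

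\medskip
\noindent\textbf{Results and methods.} We remove \eqref{old} altogether and prove uniqueness among weak solutions. If $\tau>0$, uniqueness holds for every $\hb$, with a modulus of continuity that does not depend on $\hb$. If $\tau=0$, a solution can branch only at a spatially constant state near which $\beta$ is not Lipschitz. In particular, the problem is globally well-posed for every convex $\hb\in C^{1,1}_{\rm loc}(\RR)$.

For the Cahn--Hilliard equation without a source, the monotonicity of $\beta$ alone gives the uniqueness of $\phi$ \cite{KNP95}, and one might expect a Lipschitz source to be harmless. Our main result, Theorem~\ref{thm:non}, shows that it is not. For $d=3$ and $\tau=0$, branching does occur with smooth data, for the double obstacle potential and for potentials of class $C^{1,\alpha}$ with any $\alpha<1$. We know of no earlier example of this kind.

The mechanism is as follows. Near the pure tumor phase, two solutions differ by a small amount $m$ of healthy tissue. The forcing gathers this tissue into a droplet of radius $r$. It then releases the droplet and opens a distant reservoir of healthy tissue in both solutions. While spreading, the droplet draws material from the reservoir, and its mass is multiplied by a negative power of $r$. The source turns this transfer into a net gain, because its rate is different in the two places. Repeating the cycle gives, on average, $m'\gtrsim m\exp\big(\kappa\sqrt{\log(1/m)}\big)$, so that $m$ can leave $0$ in finite time.

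Several tools are borrowed. The $L^1$ bound for $\xi$ in the existence proof goes back to \cite{KNP95,MZ04}. Controlling the mean of $\mu$ through the test function $X\cdot\nabla\phi$ is an idea used by Chen \cite{Che96} for sharp interface limits. The resolvent form of the viscous equation is classical, see \cite{NCP91}. Defining the forcing as the residual of an unstable reference solution is the strategy of \cite{Vis18,ABC22} in fluid dynamics, although the instability used here is different.

\medskip
\noindent\textbf{Plan of the paper.} Section~\ref{s:not} fixes the notation and Section~\ref{s:main} contains the statements. Existence is proved in Section~\ref{s:ex} and the two stability theorems in Section~\ref{s:cd}. The counterexample is built in Section~\ref{s:non}.

\section{Notation and preliminaries}\label{s:not}

\textbf{Notation.} The domain $\Omega$ is connected and of class $C^2$. Integrals over $\Omega$ are taken with respect to the normalized Lebesgue measure, so the mean of $v$ is $\ov v=\int_\Omega v$. We put
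\[
H=L^2(\Omega),\qquad V=H^1(\Omega),\qquad W=\{v\in H^2(\Omega):\pn v=0\}.
\]
We write $(\cdot,\cdot)$ and $\norm\cdot$ for the product and norm of $H$, $\norm\cdot_p$ for the norm of $L^p(\Omega)$, and $\langle\cdot,\cdot\rangle$ for duality pairings. The space $L^p(0,T;X)$ is shortened to $L^p(X)$, and similarly for other spaces. The letters $C$ and $c$ denote positive constants that may vary.

\medskip
\noindent\textbf{The Neumann--Laplace operator.} For $v\in V^*$, let $\N v\in V$ be the zero-mean solution of the Neumann problem $-\Delta\N v=v-\ov v$, and let $\norm v_*=\norm{\nabla\N v}$. Then $\norm v_*+|\ov v|$ is an equivalent norm on $V^*$. If $y\in V$ and $\ov y=0$, then
\begin{equation}\label{interp}
\norm y^2\le\norm y_*\norm{\nabla y},\qquad \norm{\N y}_\infty+\norm{\N y}_W\le C\norm y .
\end{equation}
The Neumann heat semigroup $\exp(t\Delta)$ and the resolvents $(1-\tau\Delta)^{-1}$ are contractions in $L^1(\Omega)$. The Gaussian bounds for the heat kernel give, for $0<t\le T$ (see \cite[Chapters~6 and~7]{Ouh05}),
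\begin{equation}\label{heat}
\norm{\exp(t\Delta)v}_\infty\le Ct^{-3/4}\norm v,\qquad \norm{\Delta\exp(t\Delta)v}_1\le Ct^{-1}\norm v_1 .
\end{equation}

\noindent\textbf{Convex functions.} Let $\hb:\RR\to[0,+\infty]$ be convex and lower semicontinuous with $\hb(0)=0$, and let $\beta=\partial\hb$. If $v\in W$, $\xi\in H$ and $\xi\in\beta(v)$ a.e., then $\hb(v)\in W^{1,1}(\Omega)$ and
\begin{equation}\label{convex}
\nabla\hb(v)=\xi\nabla v,\qquad (\xi,-\Delta v)\ge0 .
\end{equation}
Indeed, both relations hold for the Yosida approximations $\beta^Y_\eps$, and $\beta^Y_\eps(v)$ converges in $H$ to the minimal section $\beta^0(v)$. Moreover, $\xi=\beta^0(v)$ outside countably many level sets of $v$, and on these $\nabla v$ and $\Delta v$ vanish a.e.

Next, set $E(v)=\frac12\norm{\nabla v}^2+\int_\Omega\hb(v)$. Let $v\in L^2(W)$, $\xi\in L^2(Q)$, $\xi\in\beta(v)$ a.e., and $f=-\Delta v+\xi$. If $v\in H^1(H)$, or if $v\in H^1(V^*)$ and $f\in L^2(V)$, then $E(v)$ is absolutely continuous on $[0,T]$ and
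\begin{equation}\label{chain}
\ddt E(v)=\langle\pt v,f\rangle .
\end{equation}
This is \cite[Lemme~3.3]{Bre73}, applied in $H$ and in $V^*$ respectively.

\section{Hypotheses and main results}\label{s:main}

The following hypotheses are in force throughout. They are those of \cite{CCR25}, with \eqref{old} dropped.
\begin{itemize}
\item[(H1)] $\ell,\Lambda,\chi>0$ and $\tau,\lambda_P,\lambda_A,\lambda_E,\lambda_C,\lambda_B,\lambda_D\ge0$.
\item[(H2)] $u\in L^\infty(Q)$ and $\sigma_B\in L^2(Q)$.
\item[(H3)] $h,k:\RR\to[0,+\infty)$ are bounded and Lipschitz, and $\pi\in C^1(\RR)$ has a bounded derivative.
\item[(H4)] $\hb:\RR\to[0,+\infty]$ is convex and lower semicontinuous, $\hb(0)=0$, and the interior $I$ of $\{\hb<+\infty\}$ is not empty.
\end{itemize}
The initial data always satisfy
\begin{equation}\label{data}
\theta_0\in H,\qquad\phi_0\in V,\qquad\hb(\phi_0)\in L^1(\Omega),\qquad\sigma_0\in V.
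\end{equation}

\begin{defn}\label{def}
A weak solution on $[0,T]$ is a quintuple $(\theta,\phi,\mu,\xi,\sigma)$ with
\begin{gather*}
\theta\in H^1(V^*)\cap C^0(H)\cap L^2(V),\qquad \sigma\in H^1(H)\cap C^0(V)\cap L^2(W),\\
\phi\in H^1(V^*)\cap L^\infty(V)\cap L^2(W),\qquad\tau\phi\in H^1(H),\qquad\mu\in L^2(V),\qquad\xi\in L^2(Q),
\end{gather*}
that takes the initial values in \eqref{bc}, satisfies \eqref{sys3} and \eqref{sys4} a.e.\ in $Q$, and satisfies \eqref{sys1} and \eqref{sys2} in $V^*$, with $\Delta$ the weak Neumann Laplacian.
\end{defn}

In these terms, \cite[Theorem~3.5]{CCR25} states that a weak solution on $[0,T]$ exists under (H1)--(H4), \eqref{data} and \eqref{old}.

\begin{thm}[Existence of weak solutions]\label{thm:ex}
Let $\ov{\phi_0}\in I$. Then one of the following holds.
\begin{itemize}
\item[\rm(i)] There is a weak solution on $[0,T]$ with $\ov\phi(t)\in I$ for all $t\in[0,T]$.
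\item[\rm(ii)] There are $T^*\in(0,T]$, a finite endpoint $s_*$ of $I$ with $h(s_*)\neq0$, and a quintuple that is a weak solution on $[0,T']$ for all $T'<T^*$, such that $\ov\phi(t)\in I$ for $t<T^*$ and $\phi(t)\to s_*$ in $L^1(\Omega)$ as $t\nearrow T^*$.
\end{itemize}
\end{thm}

We call a function on $\Omega$ \emph{critical} if it is a constant $s$ and there is no neighborhood of $s$ in $\RR$ on which $\beta$ is a single-valued Lipschitz function. For the logarithmic and double obstacle potentials, the only critical functions of finite energy are the pure phases $\pm1$.

In the next two theorems we compare weak solutions $(\theta_i,\phi_i,\mu_i,\xi_i,\sigma_i)$ on $[0,T]$, $i=1,2$, with data $(\theta_{0,i},\phi_{0,i},\sigma_{0,i},u_i)$ and the same $\sigma_B$. Symbols without the index $i$ denote differences: $\phi=\phi_1-\phi_2$, $\phi_0=\phi_{0,1}-\phi_{0,2}$, and so on.

\begin{thm}[Continuous dependence]\label{thm:cd}
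Let $\tau\ge0$ and suppose that $\phi_1(t)$ is not critical for any $t\in[0,T]$. Then
\begin{align*}
&\norm{\theta+\ell\phi}_{L^\infty(H)\cap L^2(V)}+\norm\phi_{L^\infty(V^*)\cap L^2(V)}+\tau^{1/2}\norm\phi_{L^\infty(H)}+\norm\sigma_{L^\infty(H)\cap L^2(V)}\\
&\qquad\le C\Big(\norm{\theta_0+\ell\phi_0}+\norm{\phi_0}_{V^*}+\tau^{1/2}\norm{\phi_0}+\norm{\sigma_0}+\norm u_{L^2(Q)}\Big),
\end{align*}
where $C$ depends only on the structure of the system, on the first solution and on a bound for $\norm{\xi_2}_{L^2(Q)}$. If the data coincide, so do the two solutions.
\end{thm}

\begin{thm}[The viscous case]\label{thm:visc}
Let $\tau>0$. Any two weak solutions satisfy
\[
\sup_{[0,T]}\big(\norm\theta_1+\norm\phi_1+\norm\sigma_1\big)\le C\big(\norm{\theta_0}_1+\norm{\phi_0}_1+\norm{\sigma_0}_1+\norm u_{L^1(Q)}\big)^\vartheta .
\]
The constants $C,\vartheta>0$ do not depend on $\hb$. They depend on the data only through bounds for the initial values in $H\times V\times V$ and for $u_i,\sigma_B$ in $L^2(Q)$.
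\end{thm}

Together, these three theorems give the following.

\begin{cor}\label{cor}
Let $\ov{\phi_0}\in I$ and let $h$ vanish at the finite endpoints of $I$, if there are any. If $\tau>0$, or if $\hb\in C^{1,1}_{\rm loc}(I)$, then a weak solution exists on $[0,T]$ and $(\theta,\phi,\sigma)$ is unique.
\end{cor}

\begin{remark}
Alternative (ii) of Theorem~\ref{thm:ex} does occur. For $u=\sigma_B=\sigma_0=0$ and constant $\theta_0,\phi_0$, the system reduces to $\phi'=\big(\lambda_E\ell(\phi-\phi_0)-\lambda_E\theta_0-\lambda_A\big)h(\phi)$. If $\lambda_E>0$ and $h(s_*)>0$, then $\phi$ reaches $s_*$ in finite time for suitable $\theta_0$ and $\phi_0$.
\end{remark}

Our main result shows that critical states must be excluded in Theorem~\ref{thm:cd}, and that $C^{1,1}$ cannot be replaced by any $C^{1,\alpha}$, $\alpha<1$, in Corollary~\ref{cor}.

\begin{thm}[Nonuniqueness]\label{thm:non}
Let $\Omega\subset\RR^3$ be of class $C^\infty$, and let
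\[
\tau=\lambda_C=\lambda_D=0,\qquad\lambda_B>0,\qquad\lambda_P+\lambda_E>0 .
\]
Assume that $h$ and $\pi$ are $C^\infty$ near $1$, with $h(1)>0$ and $h'(1)\neq0$. Let $\hb$ be either the indicator function of $[-1,1]$ or
\begin{equation}\label{holder}
\hb(s)=\frac{\big((|s|-1)^+\big)^{1+\alpha}}{1+\alpha},\qquad 0<\alpha<1 .
\end{equation}
Then there are $T>0$, $u,\sigma_B\in C^\infty(\ov Q)$ and $\theta_0,\sigma_0\in C^\infty(\ov\Omega)$ for which \eqref{sys}--\eqref{bc}, with $\phi_0\equiv1$, has two weak solutions with $\ov{\phi_1}(T)\neq\ov{\phi_2}(T)$. One of them belongs to $C^\infty(\ov Q)$. The same statement holds with $\phi_0$ equal to a suitable constant in $(-1,1)$.
\end{thm}

\begin{remark}
The usual choices $\pi(s)=-s$ and $h(s)=(1+s)/2$, the latter truncated outside $[-1,2]$, are admissible. For $\alpha=1$, \eqref{holder} is a Moreau--Yosida approximation of the indicator function, and Corollary~\ref{cor} applies. We do not know whether branching at critical states can occur for $d=2$, or for the logarithmic potential.
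\end{remark}

\section{Existence of weak solutions}\label{s:ex}

With the abbreviations
\[
e=\theta+\ell\phi,\qquad\Gamma=\lambda_P\sigma-\lambda_A-\lambda_E\theta,\qquad S=\Gamma h(\phi),\qquad g=\chi\sigma+\Lambda\theta-\pi(\phi),
\]
the first three equations become
\begin{equation}\label{short}
\pt e-\Delta e=u-\ell\Delta\phi,\qquad\pt\phi-\Delta\mu=S,\qquad\mu=\tau\pt\phi-\Delta\phi+\xi-g .
\end{equation}

\subsection{A priori estimates}
The next two estimates hold for every weak solution on an interval $[0,T']$, with constants independent of $T'\le T$.

\medskip
\noindent\textbf{First a priori estimate.} Test the equations in \eqref{short} by $e$, $\phi$ and $-\Delta\phi$, and test \eqref{sys4} by $\sigma$. By \eqref{convex} and Young's inequality,
\begin{align*}
&\ddt\big(\norm e^2+\norm\phi^2+\tau\norm{\nabla\phi}^2+\norm\sigma^2\big)+\norm{\nabla e}^2+\norm{\Delta\phi}^2+\norm{\nabla\sigma}^2\\
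&\qquad\le C\big(1+\norm e^2+\norm\phi^2+\norm\sigma^2+\norm u^2+\norm{\sigma_B}^2\big).
\end{align*}
After Gronwall's lemma, the heat equations for $e$ and $\sigma$ have right-hand sides bounded in $L^2(Q)$. Hence $\sigma$ and $e-\exp(t\Delta)e(0)$ are bounded in $H^1(H)\cap L^\infty(V)\cap L^2(W)$. Using \eqref{heat} and $W\subset L^\infty(\Omega)$, we obtain
\begin{equation}\label{est1}
\begin{split}
&\norm\theta_{L^\infty(H)\cap L^2(V)\cap L^1(L^\infty(\Omega))}+\norm e_{H^1(V^*)}+\norm\phi_{L^\infty(H)\cap L^2(W)}\\
&\qquad+\norm\sigma_{H^1(H)\cap L^\infty(V)\cap L^2(W)}\le C,
\end{split}
\end{equation}
with $C$ independent of $\hb$. In particular, $S$ is bounded in $L^\infty(H)$, $g$ in $L^\infty(H)\cap L^2(V)$ and $\Gamma$ in $L^1(L^\infty(\Omega))$, and $|\ov\phi\,'|=|\ov S|\le C$.

\medskip
\noindent\textbf{Second a priori estimate.} Suppose that $\ov\phi$ takes its values in a compact interval $J$, and that $J+[-\eta,\eta]\subset I$ and $|\beta|\le L$ on this set, for some $\eta,L>0$. Monotonicity between the points $\phi$ and $\ov\phi\pm\eta$ gives
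\[
\eta|\xi|\le\xi(\phi-\ov\phi)+L\big(|\phi-\ov\phi|+\eta\big).
\]
Testing the last equation in \eqref{short} by $\phi-\ov\phi$ and by $1$, we deduce that
\[
\norm\xi_1+\norm\mu_V\le C\big(1+\norm{\nabla\mu}+\tau\norm{\pt\phi}\big).
\]
On the other hand, \eqref{chain} yields
\[
\ddt E(\phi)+\tau\norm{\pt\phi}^2+\norm{\nabla\mu}^2=-(\nabla\mu,\nabla g)+(S,\mu+g).
\]
We apply Young's inequality, integrate in time and compare terms in \eqref{short}. The result is
\begin{equation}\label{est2}
\norm\phi_{H^1(V^*)\cap L^\infty(V)}+\tau^{1/2}\norm{\pt\phi}_{L^2(Q)}+\norm\mu_{L^2(V)}+\norm\xi_{L^2(Q)}\le C,
\end{equation}
where $C$ depends on $\hb$ only through $\eta$, $L$ and a bound for $\int_\Omega\hb(\phi_0)$.

\subsection{Approximation and passage to the limit}
Mollify $\beta^Y_\eps$ at scale $\eps^2$ and subtract the value at $0$. The resulting function $\beta_\eps$ is smooth, nondecreasing and $\eps^{-1}$-Lipschitz, with $\beta_\eps(0)=0$ and $|\beta_\eps-\beta_\eps^Y|\le2\eps$. Its primitive $\hb_\eps(s)=\int_0^s\beta_\eps$ satisfies
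\[
0\le\hb_\eps(s)\le\hb(s)+2\eps|s|,\qquad|\beta_\eps|^2\le2\eps^{-1}\hb_\eps .
\]
So \eqref{old} holds for $\hb_\eps$, and \cite[Theorem~3.5]{CCR25} provides weak solutions on $[0,T]$ for these potentials.

By \eqref{est1}, along a subsequence the means $\ov{\phi_\eps}$ converge uniformly on $[0,T]$ to a Lipschitz function $m$. If $m([0,T'])\subset I$, then \eqref{est2} holds on $[0,T']$ uniformly for small $\eps$, because the $\beta_\eps$ are uniformly bounded on compact subsets of $I$. A subsequence then converges weakly or weakly$^*$ in all the spaces in \eqref{est1} and \eqref{est2}. By the Aubin--Lions lemma, $\theta_\eps,\phi_\eps,\sigma_\eps$ converge strongly in $L^2(H)\cap C^0(V^*)$. This suffices for the terms with $h,k,\pi$ and for the initial values. The weak limit $\xi$ of $\beta_\eps(\phi_\eps)$ is also that of $\beta^Y_\eps(\phi_\eps)$, so $\xi\in\beta(\phi)$ by maximal monotonicity. Thus the limit is a weak solution on $[0,T']$, and $\ov\phi=m$.

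If $m([0,T])\subset I$, we have (i). Otherwise, let $T^*$ be the first time at which $m$ reaches an endpoint $s_*$ of $I$. A diagonal argument gives a solution on $[0,T^*)$. Since $\phi-s_*$ has one sign, $\norm{\phi(t)-s_*}_1=|m(t)-s_*|\to0$. If $h(s_*)$ were zero, we would have
\[
|m'|\le C\norm\Gamma_\infty\norm{\phi-s_*}_1=C\norm\Gamma_\infty|m-s_*| .
\]
As $\norm\Gamma_\infty\in L^1(0,T^*)$ by \eqref{est1}, $m$ could not reach $s_*$. Hence (ii) holds, and Theorem~\ref{thm:ex} is proved.

\section{Continuous dependence}\label{s:cd}

From now on, $e,\Gamma,S,g$ also denote differences between two weak solutions. The differences satisfy \eqref{short} and $\pt\sigma-\Delta\sigma=U-\chi\Delta\phi$, where
\begin{equation}\label{lip}
\begin{gathered}
|g|\le C(|\phi|+|e|+|\sigma|),\qquad|S|\le C(|e|+|\sigma|)+C(1+|\Gamma_1|)|\phi|,\\
|U|\le C|\sigma|+C|\sigma_1|(|\phi|+|e|).
\end{gathered}
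\end{equation}

\subsection{Estimates for the difference}
Set
\[
m=\ov\phi,\qquad B=\norm e^2+\norm\sigma^2,\qquad Z=\norm\phi+B^{1/2}.
\]
In this subsection the constants depend on the solutions only through $\norm{\Gamma_1}_{L^\infty(H)}$. By \eqref{lip},
\begin{equation}\label{dm}
|m'|\le\norm S_1\le CZ,\qquad\norm g\le CZ .
\end{equation}
Testing the two heat equations by $e$ and $\sigma$ gives
\begin{equation}\label{dB}
B'+\norm{\nabla e}^2+\norm{\nabla\sigma}^2\le C\norm\phi_V^2+C(1+\norm{\sigma_1}_\infty^2)B+\norm u^2 .
\end{equation}
We remove the mean of $\phi$ with the help of a profile $w$ such that
\begin{equation}\label{w}
w\in L^\infty(H)\cap L^2(V)\cap H^1(W^*),\qquad\tau w\in H^1(V^*),\qquad\ov w=1 .
\end{equation}
The function $y=\phi-mw$ has zero mean, $\N y\in H^1(H)\cap L^2(W)$ and $\tau y\in H^1(V^*)\cap L^2(V)$. Testing the second equation in \eqref{short} by $\N y$ and the third by $y$, we find
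\begin{equation}\label{dy}
\begin{split}
&\frac12\ddt\big(\norm y_*^2+\tau\norm y^2\big)+\norm{\nabla y}^2+(\xi,y)+m(\nabla w,\nabla y)\\
&\qquad=(g,y)+(S,\N y)-\langle\pt(mw),\N y+\tau y\rangle\\
&\qquad\le C\big(1+\norm w_1+\tau\norm w\big)Z\norm y-m\langle\pt w,\N y+\tau y\rangle,
\end{split}
\end{equation}
where we used \eqref{interp} and \eqref{dm}.

\subsection{Proof of Theorem~\ref{thm:cd}}

\begin{lemma}\label{lem:w}
If $\phi_1(t)$ is never critical, there is a function $w$ satisfying \eqref{w} such that
\begin{equation}\label{key}
|(\xi,w)|\le C\big(1+\norm{\xi_1}+\norm{\xi_2}\big)\norm\phi_V\qquad\text{a.e.\ in }(0,T).
\end{equation}
Both $w$ and $C$ are independent of the second solution.
\end{lemma}

\begin{proof}
Fix $t_0\in[0,T]$. If $\phi_1(t_0)$ is not constant, choose $X\in C_c^\infty(\Omega)^d$ with $\int_\Omega X\cdot\nabla\phi_1(t_0)=1$, and put $\T v=X\cdot\nabla v$. By \eqref{convex} and convexity,
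\[
(\xi_i,\T\phi_i)=-\int_\Omega\hb(\phi_i)\diver X,\qquad|\hb(\phi_1)-\hb(\phi_2)|\le(|\xi_1|+|\xi_2|)|\phi| .
\]
If $\phi_1(t_0)$ is a constant $s$, choose $\omega\in C_c^\infty(\RR)$ with $\omega(s)=1$, supported in an open interval where $\beta$ is Lipschitz, and put $\T v=\omega(v)$. Then $\xi_i\T\phi_i=(\beta\omega)(\phi_i)$, and $\beta\omega$ is Lipschitz on $\RR$. In both cases $\T$ is Lipschitz from $V$ to $H$. The identity
\[
(\xi,\T\phi_1)=(\xi_1,\T\phi_1)-(\xi_2,\T\phi_2)+(\xi_2,\T\phi_2-\T\phi_1)
\]
therefore shows that $z=\T\phi_1$ satisfies \eqref{key}.

Clearly $z\in L^\infty(H)\cap L^2(V)$. For $v\in W$, in the two cases respectively,
\[
\langle\pt z,v\rangle=-\langle\pt\phi_1,\diver(vX)\rangle,\qquad\langle\pt z,v\rangle=\langle\pt\phi_1,\omega'(\phi_1)v\rangle .
\]
Since $\phi_1\in L^\infty(V)$ and $W\subset L^\infty(\Omega)$, it follows that $z\in H^1(W^*)$. The same formulas give $\tau z\in H^1(V^*)$. In particular $\ov z\in H^1(0,T)$, and $\ov z\ge1/2$ near $t_0$.

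Cover $[0,T]$ by finitely many such neighborhoods, with functions $z_j$, and take a subordinate smooth partition of unity $\{\zeta_j\}$. Then $w=\sum_j\zeta_jz_j/\ov{z_j}$ has the required properties.
\end{proof}

With this $w$, the function
\[
G=1+\norm{\xi_1}+\norm{\xi_2}+\norm{\sigma_1}_\infty+\norm w_V+\norm{\pt w}_{W^*}+\tau\norm{\pt w}_{V^*}
\]
belongs to $L^2(0,T)$. We have $\norm\phi_V\le C\norm{\nabla y}+G|m|$ and $Z\le\norm y+C|m|+B^{1/2}$. Since $(\xi,\phi)\ge0$, Lemma~\ref{lem:w} gives $-(\xi,y)\le CG|m|\norm\phi_V$. Hence \eqref{dm}, \eqref{dB}, \eqref{dy} and \eqref{interp} yield
\begin{gather*}
\ddt\big(\norm y_*^2+\tau\norm y^2+m^2\big)+\norm{\nabla y}^2\le CG^2\big(\norm y_*^2+m^2+B\big),\\
B'+\norm{\nabla e}^2+\norm{\nabla\sigma}^2\le C\norm{\nabla y}^2+CG^2(m^2+B)+\norm u^2 .
\end{gather*}
We add a small multiple of the second inequality to the first and apply Gronwall's lemma. The asserted estimate follows, because $\norm y_*^2+\tau\norm y^2+m^2$ is equivalent to $\norm\phi_{V^*}^2+\tau\norm\phi^2$ uniformly in time.

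If the data coincide, then $\theta=\phi=\sigma=0$. By \eqref{short}, $\mu=\xi$ depends on time only, and it vanishes by \eqref{key}. \qed

\subsection{Proof of Theorem~\ref{thm:visc}}
Let $\mathcal J=(1-\tau\Delta)^{-1}$. Eliminating $\pt\phi$ from \eqref{short} gives
\[
\mu=\mathcal J(\xi+\tau S-g)+\tau^{-1}(\phi-\mathcal J\phi),
\]
so that $\norm\mu_1\le\norm\xi_1+\tau\norm S_1+\norm g_1+2\tau^{-1}\norm\phi_1$.

Now multiply $\tau\pt\phi-\Delta\phi+\xi=\mu+g$ by the function equal to $\sign\phi$ where $\phi\ne0$ and to $\sign\xi$ where $\phi=0$. By monotonicity, its product with $\xi$ is $|\xi|$. Moreover, $\pt\phi=\Delta\phi=0$ a.e.\ on $\{\phi=0\}$, and $(\Delta\phi,\sign\phi)\le0$. Therefore
\[
\tau\ddt\norm\phi_1+\norm\xi_1\le\norm\mu_1+\norm g_1 .
\]
The terms $\norm\xi_1$ cancel, and \eqref{lip} gives
\begin{equation}\label{L1}
\ddt\norm\phi_1\le C(1+\norm{\Gamma_1}_\infty)\norm\phi_1+C(\norm e_1+\norm\sigma_1).
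\end{equation}

Let $d_0$ be the sum of the norms of the data in the statement. For $\eps\in(0,1)$ put $A(t)=\eps+d_0+\max_{[0,t]}\norm\phi_1$. By \eqref{est1}, there is a constant $K$ with $A\le K/3$. In the next integral we use \eqref{heat} where $t-s\ge(A(t)/K)^2$, and the bound for $\Delta\phi$ in $L^2(Q)$ elsewhere:
\[
\int_0^t\norm{\Delta\exp((t-s)\Delta)\phi(s)}_1\dd s\le CA(t)\log\frac K{A(t)} .
\]
The right-hand side is nondecreasing in $t$. By Duhamel's formula, $\norm{e(t)}_1$ obeys the same bound. So does $\norm{\sigma(t)}_1$, by \eqref{lip}, the bound for $\norm{\sigma_1}_\infty$ in $L^1(0,T)$, and Gronwall's lemma. Thus \eqref{L1} implies
\[
A'\le C(1+\norm{\Gamma_1}_\infty)A\log(K/A).
\]
Integration gives $A(T)/K\le(A(0)/K)^{2\vartheta}$ for some $\vartheta>0$. Since $A\log(K/A)\le CA^{1/2}$, the theorem follows as $\eps\to0$. Only \eqref{est1} has been used, so no constant depends on $\hb$. \qed

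\section{Nonuniqueness}\label{s:non}

The hypotheses of Theorem~\ref{thm:non} are now in force. We refer to the two potentials as the obstacle case and the H\"older case. We may assume that $0\in\Omega$. Fix $b,\psi\in C_c^\infty(\Omega)$ with disjoint supports such that
\[
0\le b\le1,\qquad b=1\text{ near }0,\qquad\psi\ge0,\qquad\ov\psi=1 .
\]
The droplet will form at the origin, and the reservoir will be the support of $\psi$.

\subsection{The reference solution}\label{ss:ref}

\textbf{Choice of the data.} Let $(\phi_1,\xi_1)$ be a smooth pair, independent of $x$ near $\partial\Omega$, with $\xi_1\in\beta(\phi_1)$ and $\phi_1$ uniformly close to $1$. Define
\[
\Gamma_1=\frac b{h'(1)}+\Gamma_0(t),\qquad\mu_1=\N\big(\Gamma_1h(\phi_1)-\pt\phi_1\big),
\]
where $\Gamma_0(t)$ is the number for which $\Gamma_1h(\phi_1)-\pt\phi_1$ has zero mean. It exists because $h(1)>0$. Next, determine $\theta_1$ and $\sigma_1$ from
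\[
\lambda_P\sigma_1-\lambda_E\theta_1=\Gamma_1+\lambda_A,\qquad\chi\sigma_1+\Lambda\theta_1=-\Delta\phi_1+\xi_1+\pi(\phi_1)-\mu_1 .
\]
This linear system has determinant $\lambda_P\Lambda+\lambda_E\chi>0$, and its right-hand sides have zero normal derivative. Finally, define $u$ by \eqref{sys1} and $\sigma_B$ by \eqref{sys4}, using $\lambda_B>0$.

We obtain a smooth solution of \eqref{sys}, which we call the \emph{reference solution}. The construction is local in time. A family of pairs that is bounded in every $C^n$ gives solutions and data that are bounded in every $C^n$. The pair $(1,0)$ gives a stationary solution, whose temperature and nutrient we denote by $\theta_*$ and $\sigma_*$.

\medskip
\noindent\textbf{The cycle.} For small $a>0$ put
\[
r=r(a)=\exp\big(-\sqrt{\log(1/a)}\big),\qquad\delta=r^{3.9}.
\]
We shall use repeatedly that
\begin{equation}\label{small}
a^\gamma r^{-n}\to0\quad\text{as }a\to0,\qquad\text{for all }\gamma,n>0 .
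\end{equation}
Constants are independent of $a$, which is always taken sufficiently small.

Let $w(x)=r^{-3}w_0(x/r)$, where $w_0\ge0$ is a fixed smooth function supported in the unit ball and normalized so that $\ov w=1$. Then
\[
\norm w_*\le C\norm w_{6/5}\le Cr^{-1/2},\quad\norm w\le Cr^{-3/2},\quad\norm{\nabla w}\le Cr^{-5/2},\quad\norm{\Delta w}_\infty\le Cr^{-5}.
\]
Let $\zeta_0$ be the smooth step function equal to $0$ for $s\le0$, to $1$ for $s\ge1$, and to
\[
\frac{\exp(-1/s)}{\exp(-1/s)+\exp(-1/(1-s))}
\]
in between. All its positive powers are smooth. Put $\zeta(t)=\zeta_0(t/r^5)\,\zeta_0((\delta-t)/r^5)$. The \emph{cycle of mass $a$} is the following pair on $[0,2\delta]$:
\begin{align*}
&\text{on }[0,\delta]:&&\xi_1=a\zeta(t)\big(2\norm{\Delta w}_\infty+\Delta w\big),&&\phi_1=\begin{cases}1&\text{(obstacle case)},\\1+\xi_1^{1/\alpha}&\text{(H\"older case)};\end{cases}\\
&\text{on }[\delta,2\delta]:&&\xi_1=0,&&\phi_1=1-ar^{-3}\zeta(t-\delta)\psi .
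\end{align*}
It is smooth, it satisfies $\xi_1\in\beta(\phi_1)$, and
\[
0\le\xi_1\le Car^{-5},\qquad|\phi_1-1|\le Car^{-3}.
\]
It agrees with $(1,0)$ to infinite order at $t=0,\delta,2\delta$. Each derivative of $(\phi_1-1,\xi_1)$ is $O(ar^{-n})$ for some $n$. By \eqref{small}, the corresponding reference solutions and data are bounded in every $C^n$, uniformly in $a$.

\subsection{A self-similar test function}

The next lemma is the source of the instability.

\begin{lemma}\label{lem:Phi}
There are $L,\eta>0$ and a positive function $\Phi\in C^\infty(\RR^3)$, equal to a multiple of $1/|z|$ for $|z|\ge1$, such that
\[
\Delta\Phi\le0,\qquad L(\eta\Phi+z\cdot\nabla\Phi)+\Delta^2\Phi\le0\qquad\text{in }\RR^3 .
\]
\end{lemma}

\begin{proof}
Take a smooth radial function $q\ge0$, supported in the unit ball, with $q=1+|z|^2$ for $|z|\le1/2$. Let $\Phi$ be its Newtonian potential, so that $-\Delta\Phi=q$. Then $z\cdot\nabla\Phi<0$ for $z\ne0$, and $z\cdot\nabla\Phi=-\Phi$ for $|z|\ge1$. Hence there is $c_0>0$ with $z\cdot\nabla\Phi\le-2c_0\Phi$ for $|z|\ge1/2$.

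Choose $L$ with $Lc_0\Phi\ge|\Delta q|$, and then $\eta\in(0,c_0]$ with $L\eta\Phi(0)\le6$. The left-hand side of the second inequality is at most $-Lc_0\Phi+|\Delta q|$ for $|z|\ge1/2$, and at most $L\eta\Phi(0)-6$ for $|z|\le1/2$.
\end{proof}

\subsection{Growth during one cycle}

We compare the reference solution with a second solution that has the same $u$ and $\sigma_B$, in the notation of Section~\ref{s:cd}. We say that the difference is \emph{prepared with mass $a$} at a given time if
\begin{equation}\label{prep}
m=a,\qquad\ov e=\ov\sigma=0,\qquad\norm\phi_*\le a\,r(a)^{-1},\qquad B\le a^2r(a)^{-6}.
\end{equation}

\begin{prop}\label{prop}
There are $a_*,\kappa>0$ with the following property. Let $0<a\le a_*$, and let the first solution be the reference solution of the cycle of mass $a$. Let the second initial datum satisfy \eqref{data}, and let the initial difference be prepared with mass $a$. Then there is a weak solution on $[0,2\delta]$ with this datum such that $a/2\le m\le2a$, and at time $2\delta$ the difference is prepared with a mass
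\[
a'\ge a(1+\delta r^{-\kappa}).
\]
\end{prop}

\begin{proof}
Take the second solution from Theorem~\ref{thm:ex}. We first work on the largest time interval, starting at $0$, on which it exists and $a/2\le m\le2a$. Put
\[
y=\phi-mw,\qquad Y=\norm y_*^2,\qquad D=(\xi,\phi),\qquad\nu=(\phi_2-1)^+,
\]
and let $t_1=\delta+r^5$, $t_2=2\delta-r^5$. Note that $\xi\phi\ge0$, $\phi_1\ge0$ and $0\le mw\le1/2$.

\medskip
\noindent\textbf{Pointwise inequalities.} Where $\xi_2<0$, we have $\phi_2\le-1$ and thus $\phi\ge1$. Where $\xi_2>0$, we have $\phi_2\ge1$. It follows that
\begin{equation}\label{pw}
\xi_2^-\le\xi\phi,\qquad\text{and}\qquad ar^{-3}\psi\,\xi_2^+\le\xi\phi\quad\text{for }t\in[t_1,t_2].
\end{equation}
In the obstacle case $\nu=0$. In the H\"older case let $\gamma=(1-\alpha)/(1+\alpha)$, so that $1+\gamma<1/\alpha$ and $\alpha(1+\gamma)=1-\gamma$. By \eqref{small}, $\phi_1-1\le a^{1+\gamma}/2$. Where $\nu\ge a^{1+\gamma}$, we therefore have $\xi\phi\ge c\nu^{1+\alpha}\ge ca^{1-\gamma}\nu$. Hence
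\begin{equation}\label{nu}
\nu\le a^{1+\gamma}+Ca^{\gamma-1}\xi\phi .
\end{equation}

\noindent\textbf{A rough estimate.} By \eqref{pw},
\[
(\xi,y)=D-m(\xi_1,w)+m(\xi_2,w)\ge\tfrac12D-Ca^2r^{-5}.
\]
Since $Z\le\norm y+Car^{-3/2}+B^{1/2}$, \eqref{interp} and Young's inequality give
\[
CZ\norm y\le\tfrac14\norm{\nabla y}^2+C\mathcal R,\qquad\mathcal R:=Y+a^2r^{-3}+B^{2/3}Y^{1/3}.
\]
We have $\pt w=0$ and $\norm w_1=1$, and the two solutions have the same heat supply. So \eqref{dy} and \eqref{dB} become
\begin{gather}
Y'+\norm{\nabla y}^2+D\le Ca^2r^{-5}+C\mathcal R,\label{Y}\\
B'+\norm{\nabla e}^2+\norm{\nabla\sigma}^2\le C\big(\norm{\nabla y}^2+a^2r^{-5}+B\big).\label{B}
\end{gather}
By \eqref{prep}, $Y(0)\le Ca^2r^{-2}\le C\delta a^2r^{-6}$. Adding a small multiple of \eqref{B} to \eqref{Y} and using Gronwall's lemma, we get $Y+B\le Ca^2r^{-6}$. We insert this bound and integrate \eqref{Y}, and then \eqref{B}, to find
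\begin{gather}
\sup Y+\int\big(\norm{\nabla y}^2+\norm\phi_V^2+Z^2+D\big)\dd t\le C\delta a^2r^{-6}=Ca^2r^{-2.1},\label{r1}\\
B(t)+\int_0^t\big(\norm{\nabla e}^2+\norm{\nabla\sigma}^2\big)\dd s\le(1+C\delta)a^2r^{-6}.\label{r2}
\end{gather}
Consequently, by \eqref{dm},
\begin{equation}\label{r3}
\sup|m-a|+\int Z\dd t\le C\delta ar^{-3}=Car^{0.9},\qquad\mathcal R\le Ca^2r^{-4.7}.
\end{equation}
Thus $m$ cannot reach $a/2$ or $2a$. In the obstacle case this gives $0\le\ov{\phi_2}\le1-a/2$, which excludes alternative (ii) of Theorem~\ref{thm:ex}. So the solution exists, and the estimates hold, on all of $[0,2\delta]$. From \eqref{pw}, \eqref{nu}, \eqref{r1} and \eqref{small} we also obtain
\begin{equation}\label{r4}
\int_0^{2\delta}\big(\norm\nu_1+\norm{\xi_2^-}_1\big)\dd t\le ar^{10},\qquad\int_{t_1}^{t_2}(\xi_2^+,\psi)\dd t\le Car^{0.9}.
\end{equation}

\noindent\textbf{Formation of the droplet.} For $t\in[r^5,\delta-r^5]$ we have $(\xi_1,y)=-a(\nabla w,\nabla y)$, and so
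\[
(\xi,y)+m(\nabla w,\nabla y)=(m-a)(\nabla w,\nabla y)+(\xi_2,mw-\phi).
\]
The function $\xi_2(mw-\phi)$ can be negative only where $1\le\phi_2<\phi_1$. This happens only in the H\"older case, and there the function is at least $-\xi_1(\phi_1-1)\ge-a^2$. By \eqref{r3}, on this time interval \eqref{Y} improves to
\begin{equation}\label{Yb}
Y'+\norm{\nabla y}^2\le Ca^2r^{-4.7}.
\end{equation}
Here $\phi_1\ge1$, so $\phi\ge-\nu$ and $\norm y_1\le4a+2\norm\nu_1$. With $R=r^{0.99}$, the Sobolev, H\"older and Young inequalities give
\[
\norm y_*\le C\norm y_{6/5}\le C\norm y_1^{4/5}\norm{\nabla y}^{1/5}\le C\big(R^2\norm{\nabla y}+R^{-1/2}\norm y_1\big).
\]
Multiplying by $\norm y_*$, we infer that $Y\le CR^4\norm{\nabla y}^2+CR^{-1}a^2+CR^{-1/2}Y^{1/2}\norm\nu_1$. Together with \eqref{Yb} and \eqref{r1}, this yields
\[
Y'+cR^{-4}Y\le Ca^2R^{-5}+Car^{-6}\norm\nu_1 .
\]
Since $\delta R^{-4}=r^{-0.06}$, we conclude from \eqref{r1} and \eqref{r4} that
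\[
Y(\delta-r^5)\le Ca^2\big(r^{-2.1}\exp(-cr^{-0.06})+R^{-1}+r^4\big)\le Ca^2r^{-0.99}.
\]
At later times $Y'\le Ca^2r^{-5}$, by \eqref{Y} and \eqref{r3}. As $\delta r^{-5}=r^{-1.1}$, we arrive at
\begin{equation}\label{conc}
\norm{y(t_1)}_*\le Car^{-0.495},\qquad\norm{\phi(t)}_*\le Car^{-0.55}\quad\text{for }t\in[\delta,2\delta].
\end{equation}

\noindent\textbf{Spreading of the droplet.} For $t\in[t_1,t_2]$ define
\[
\rho(t)=\big(r^4+4L(t-t_1)\big)^{1/4},\qquad p(x,t)=\Big(\frac r\rho\Big)^\eta\Phi\Big(\frac x\rho\Big).
\]
Then $r\le\rho\le C\delta^{1/4}$ and $\rho'=L\rho^{-3}$. Lemma~\ref{lem:Phi} and scaling give
\[
0\le\pt p-\Delta^2p\le Cr^{-4},\quad0\le-\Delta p\le Cr^{-2},\quad\norm{\Delta p}\le Cr^{-1/2},\quad0<p\le C(r/\rho)^\eta .
\]
On $\supp\nabla b$, the function $p$ is a fixed multiple of $(r/\rho)^\eta\rho/|x|$. There, $p$ and its space derivatives are $O(\delta^{1/4})$. Since $-\Delta\N\psi=\psi-1$, we can fix a constant $K$ so large that
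\[
P=bp-K\delta^{1/4}\N\psi\qquad\text{satisfies}\qquad\Delta P\le K\delta^{1/4}\psi .
\]
Moreover, $\pn P=\pn\Delta P=0$ and $\pt P-\Delta^2P=b(\pt p-\Delta^2p)+O(\delta^{1/4})$.

We test the equation for $\phi$ by $P$. Recalling that $\xi_1=0$, and that $\phi\ge-\nu$ on $\supp b$, we get
\begin{align*}
\ddt(\phi,P)&=(\phi,\pt P-\Delta^2P)-(\xi_2,\Delta P)-(g,\Delta P)+(S,P)\\
&\ge-C\Big(r^{-4}\norm\nu_1+(\xi_2^+,\psi)+r^{-2}\norm{\xi_2^-}_1+r^{-1/2}Z\Big).
\end{align*}
By \eqref{r3} and \eqref{r4}, the integral of the last bracket over $[t_1,t_2]$ is at most $Car^{0.4}$. By \eqref{conc}, $\delta^{1/4}|(\phi,\N\psi)|\le Car^{0.425}$. At time $t_1$ we have $p\ge c$ on $\supp w$ and $\norm{\nabla(bp)}\le Cr^{1/2}$, so that
\[
(\phi,bp)(t_1)=m(w,bp)+(y,bp)\ge ca-Car^{0.005}.
\]
These three bounds show that $(\phi,bp)\ge ca$ throughout $[t_1,t_2]$. For $t\ge3\delta/2$ we have $\rho\ge c\delta^{1/4}$, and hence $p\le Cr^{\eta/40}$. Therefore
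\begin{equation}\label{gain}
(b,\phi^+)\ge car^{-\eta/40}\qquad\text{on }[3\delta/2,t_2].
\end{equation}

\noindent\textbf{The mass balance.} Since $\lambda_C=\lambda_D=0$, we have $\ov e\,'=0$ and $\ov\sigma\,'=-\lambda_B\ov\sigma$. So $\ov e=\ov\sigma=0$ at all times, and $\ov\Gamma=\lambda_E\ell m$. Write $S=\Gamma_1(h(\phi_1)-h(\phi_2))+\Gamma h(\phi_2)$, and note that $|h(s)-h(1)-h'(1)(s-1)|\le C(s-1)^2$ on $\RR$. This gives
\[
m'=(b,\phi)+\big(h'(1)\Gamma_0+\lambda_E\ell h(1)\big)m+O\big(Z^2+\norm{\phi_1-1}_\infty^2\big).
\]
On $\supp b$ we have $\phi^-\le\nu$ during the whole cycle. We integrate and use \eqref{gain}, \eqref{r1}, \eqref{r4} and \eqref{small}. With $a'=m(2\delta)$ and $\kappa=\eta/50$, we find
\[
a'-a\ge c\delta ar^{-\eta/40}-C\delta a\ge\delta ar^{-\kappa}.
\]

It remains to check the last two conditions in \eqref{prep} at time $2\delta$. The functions $a/r(a)$ and $a/r(a)^6$ are increasing near $0$. So \eqref{conc} gives $\norm{\phi(2\delta)}_*\le a/r\le a'/r(a')$, and \eqref{r2} gives
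\[
B(2\delta)\le(1+\delta r^{-\kappa})a^2r^{-6}\le a'a\,r(a)^{-6}\le(a')^2r(a')^{-6}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:non}}

\textbf{Iteration of the cycles.} For $0<\eps<a_*/2$, start the first solution from $(\theta_*,1,\sigma_*)$ and the second from $(\theta_*+\ell\eps,1-\eps,\sigma_*)$. The difference is prepared with mass $a_0=\eps$. We apply Proposition~\ref{prop} repeatedly, each time with the mass produced by the previous cycle. This gives masses $a_n$, with parameters $r_n$ and $\delta_n$, such that
\[
a_n(1+\delta_nr_n^{-\kappa})\le a_{n+1}\le2a_n .
\]
The quantity $\delta r^{-\kappa}$ has a positive lower bound for $a\in[\eps,a_*]$, so there is a first index $N$ with $a_N>a_*$. We stop there. Since $r(a)$ is increasing, the total time satisfies
\[
T_\eps=\sum_{n<N}2\delta_n\le2\sum_{n<N}r_n^\kappa\,\frac{a_{n+1}-a_n}{a_n}\le4\int_0^{2a_*}\frac{r(a)^\kappa}a\dd a\le4\int_0^\infty\exp(-\kappa\sqrt s)\dd s<\infty .
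\]
The cycles fit together smoothly. We thus have two weak solutions on $[0,T_\eps]$ with the same $u$ and $\sigma_B$, and
\[
m(0)=\eps,\qquad m(T_\eps)>a_* .
\]
The first solution and the data are bounded in every $C^n$, uniformly in $\eps$. Hence the second solution satisfies \eqref{est1} uniformly in $\eps$.

\medskip
\noindent\textbf{Estimate of the chemical potential.} We claim that the second solution also satisfies \eqref{est2} uniformly in $\eps$. In the H\"older case $I=\RR$, and the second a priori estimate applies directly. In the obstacle case $\ov{\phi_2}$ approaches $1$, and a separate argument is needed.

Let $f_i=-\Delta\phi_i+\xi_i=\mu_i+g_i$ and $F_i=\pt\phi_i-\Delta f_i\in L^2(V^*)$. On a cycle of mass $a$, the explicit formulas give $|F_1|\le Car^{-8}$. Also $F_1-F_2=S-\Delta g$, whence
\[
\norm{F_1-F_2}_{V^*}\le C\big(\norm\phi_V+\norm e_V+\norm\sigma_V+\norm{\nabla\phi_1}\big).
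\]
By \eqref{r1} and \eqref{r2}, the integral of $\norm{F_2}_{V^*}^2$ over the cycle is at most $C\delta a^2r^{-16}$.

Since $0\le\ov{\phi_2}\le1-a/2$, we have $\xi_2(\phi_2-\ov{\phi_2})\ge\frac a2|\xi_2|$. As $\ov{f_2}=\ov{\xi_2}$, it follows with the help of \eqref{r1} that
\[
\frac a2|\ov{f_2}|\le(f_2,\phi_2-\ov{\phi_2})\le\norm{\phi_2}_*\norm{\nabla f_2}\le Car^{-3}\norm{\nabla f_2}.
\]
Thus $\norm{f_2}_V\le Cr^{-3}\norm{\nabla f_2}$. By \eqref{chain},
\begin{equation}\label{E2}
\ddt E(\phi_2)+\norm{\nabla f_2}^2=\langle F_2,f_2\rangle .
\end{equation}
Let $E_n$ be the value of $E(\phi_2)$ after $n$ cycles. Young's inequality and \eqref{small} give
\[
r_n^{-6}(E_{n+1}-E_n)+c\int\norm{f_2}_V^2\dd t\le Cr_n^{-12}\int\norm{F_2}_{V^*}^2\dd t\le C\delta_na_n^2r_n^{-28}\le C\delta_n,
\]
where the integrals are over the cycle of mass $a_n$. We have $E_0=0$ and $E_n\ge0$, and $r_n^{-6}$ decreases with $n$. Summation by parts therefore shows that $\sum_{n<N}r_n^{-6}(E_{n+1}-E_n)\ge0$.

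Hence $f_2$ is bounded in $L^2(0,T_\eps;V)$, and $F_2$ is bounded in $L^2(0,T_\eps;V^*)$. The claim now follows from \eqref{E2}, \eqref{est1} and the identities $\pt\phi_2=F_2+\Delta f_2$, $\mu_2=f_2-g_2$ and $\xi_2=f_2+\Delta\phi_2$.

\medskip
\noindent\textbf{Passage to the limit as $\eps\to0$.} By \eqref{est1}, $|m'|\le C$, so $T_\eps$ is bounded away from zero. Along a subsequence $T_\eps\to T_0>0$. Fix $T<T_0$ so close to $T_0$ that $m(T)\ge a_*/2$ for all small $\eps$ in this subsequence.

Along a further subsequence, the first solutions and the data converge in $C^\infty(\ov Q)$. The second solutions converge, as in Section~\ref{s:ex}, to a weak solution with the same limiting $u$ and $\sigma_B$. Both limits have the initial value $(\theta_*,1,\sigma_*)$, and
\[
\ov{\phi_1}(T)-\ov{\phi_2}(T)\ge a_*/2 .
\]
This proves the theorem for $\phi_0\equiv1$.

Finally, the limiting pair $(\phi_1,\xi_1)$ agrees with $(1,0)$ to infinite order at $t=0$. Extend it to $-1\le t\le0$ by $\phi_1=1-c\,\zeta_0(-t)$ and $\xi_1=0$, with $c>0$ small. The construction of Subsection~\ref{ss:ref} extends the data smoothly to $[-1,T]$, and we extend both solutions by the corresponding reference solution. After a shift in time, this gives two different weak solutions with $\phi_0\equiv1-c\in(-1,1)$. \qed

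\end{document}
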